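\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sz}{\operatorname{Size}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\lest}{\le_{\mathrm{st}}}
\newcommand{\appref}[1]{Appendix~\ref{#1}}

\title{Validity and Size Distortion of Wald Tests for Vanishing Minors of a Covariance Matrix}
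\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Latent variables force minors of a covariance matrix to vanish, and these constraints are routinely tested by comparing a Wald statistic with a chi-square quantile. The usual justification breaks down near covariance matrices at which the gradients of the minors become dependent. Drton and Xiao showed that the test of a single $2\times2$ minor is asymptotically conservative at each fixed singular point. Their result does not cover larger minors, joint tests, or the worst case over the null hypothesis.

For Gaussian data, we determine which rank hypotheses can be tested in this way. If the minors are the largest that fit in the tested block, the test holds every level up to $0.15$, for every covariance matrix and every sample size exceeding the number of variables. This includes a single minor of any order. If the minors are smaller, and of order at least two, then every nonredundant choice of them gives a test whose asymptotic size exceeds all sufficiently small nominal levels, by an unbounded factor. The same is true of the joint tetrad test of the one-factor model. For bordered minors the failure occurs at ordinary levels: a nominal $5\%$ test has asymptotic size at least $15\%$, and the lower bound tends to $68\%$ for large blocks.
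\end{abstract}

\medskip
\noindent\textit{Keywords:} canonical correlation; confirmatory tetrad analysis; factor analysis; rank test; singular hypothesis; Wald test

\section{Introduction}
\label{sec:intro}

Factor analysis, structural equation models, and linear causal models explain the dependence among observed variables through a few hidden ones. If $r$ hidden variables account for all the dependence between two groups of observed variables, the cross-covariance matrix of the groups has rank at most $r$. Its minors of order $r+1$ then vanish. Testing these minors checks the model without fitting it. For $r=1$ they are the tetrads, whose sampling theory goes back at least to \citet{wishart1928}.

The common test is the Wald test. Let $g=(g_1,\dots,g_q)$ be a nonredundant list of minors, and let $S$ be a sample covariance matrix on $n$ degrees of freedom. The test rejects when
\begin{equation}
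W \;:=\; n\,g(S)^\top\Omega(S)^{-1}g(S)
\label{eq:intro-wald}
\end{equation}
exceeds the upper $\alpha$-quantile of $\chi^2_q$, where $\Omega$ is the delta-method covariance. Statistics of this form underlie confirmatory tetrad analysis \citep{bollenTing1993}. Tests of individual minors are also the building blocks of algorithms that search for latent structure \citep{silva2006,sullivant2010}.

The chi-square approximation requires the gradients of the minors to be linearly independent at the true covariance matrix. This can fail inside the null hypothesis, for example when some loadings are zero. It nearly fails when they are small, and the analyst does not know whether this is the case. The relevant quantity is therefore the size of the test, its largest rejection probability over the null hypothesis.

\citet{drtonXiao2016} found the limit law of \eqref{eq:intro-wald} for one tetrad at a singular point and showed that it is stochastically smaller than $\chi^2_1$. This suggests that singularities cost power but leave the level intact. General theory cannot confirm the suggestion, since Wald statistics for several polynomial restrictions can even diverge under the null hypothesis \citep{dufourRenaultZindeWalsh}. To our knowledge, it has remained open whether Wald tests of minors control their size.

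In this paper, we show that the answer depends on the order of the minors relative to the block. Consider the hypothesis that an $a\times b$ cross-covariance block has rank at most $r$, where $1\le r<a\le b$. Whichever nonredundant minors are used,
\begin{equation}
\text{the test holds all levels }\alpha\le0.15
\quad\Longleftrightarrow\quad r=a-1 .
\label{eq:intro-dichotomy}
\end{equation}
When $r=a-1$ the guarantee holds in finite samples. When $r<a-1$ the failure persists as $n\to\infty$.

Both directions come from one description of $W$: it is the squared length of a Newton step from $S$ toward the solutions of $g=0$. The minors of order $a$ can all be reduced in the same proportion by shrinking the smallest canonical correlation. That correlation therefore bounds the step, and Anderson's inequality bounds its law by one free of nuisance parameters. For smaller minors, two or more canonical correlations must shrink together, and the minors respond nonlinearly. The Newton step is then longer than the distance to the null hypothesis at some points, and these points inflate the upper tail of $W$.

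\paragraph{Contributions.}
We establish three results.
\begin{enumerate}[label=(\roman*), leftmargin=*, itemsep=2pt, topsep=2pt]
\item \textbf{Finite-sample validity for maximal minors.}
If $r=a-1$, the Wald test has size at most $\alpha$ for every $\alpha\le0.15$. The row and column sets may overlap, so the result covers every single minor that can vanish (Theorem~\ref{thm:valid}).
\item \textbf{Failure of every other system.}
If $1\le r\le a-2$, every nonredundant system of minors has asymptotic size at least $\alpha^\theta$ for some $\theta<1$ and all small $\alpha$. So does every nonredundant system of tetrads for the one-factor model with four or more variables (Theorem~\ref{thm:fail}).
\item \textbf{Distortion at conventional levels.}
For the minors that border a fixed $r\times r$ submatrix, we give an explicit lower bound on the size. At $\alpha=0.05$ it is at least $0.15$ whenever $1\le r\le a-2$ (Theorem~\ref{thm:bordered} and Table~\ref{tab:bounds}).
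\end{enumerate}

These results have two limits. The validity theorem assumes Gaussian observations and the normal-theory covariance $\Omega$. For an arbitrary system of smaller minors, we prove failure only below a level that depends on the system, and we do not claim that every such system fails at $5\%$.

\section{Setup}
\label{sec:setup}

\begin{table}[t]
\centering
\caption{Principal symbols.}
\label{tab:notation}
\footnotesize
\begin{tabular}{@{}l@{\quad}p{0.68\textwidth}@{}}
\toprule
\multicolumn{2}{@{}l}{\textit{Data and hypotheses}}\\
\midrule
$\Sigma,\ S,\ n$ & $p\times p$ covariance matrix, its sample version, and the degrees of freedom\\
$A,\ B$ & row and column sets of the tested block, of sizes $a\le b$\\
$r,\ q$ & hypothesized rank and number of constraints\\
$\rho_1\ge\dots\ge\rho_a$ & sample canonical correlations between $A$ and $B$\\
\midrule
\multicolumn{2}{@{}l}{\textit{The test}}\\
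\midrule
$g,\ Dg$ & vector of minors and its derivative\\
$W,\ c_q(\alpha)$ & Wald statistic and upper $\alpha$-quantile of $\chi^2_q$\\
$\Sz_n,\ \Sz_\infty$ & finite-sample and asymptotic size\\
$\VV,\ w$ & null cone and Wald function of the local problem (\S\ref{sec:local})\\
\bottomrule
\end{tabular}
\end{table}

We write $\lest$ for stochastic order and $\norm{\cdot}$ for the Euclidean norm of a vector or an array. Table~\ref{tab:notation} lists the other symbols.

\begin{assumption}[Gaussian sample]
\label{as:gauss}
The data are $n+1$ independent draws from $\mathcal N_p(\mu,\Sigma)$, with $\Sigma$ positive definite and $n\ge p$. The matrix $S$ is the unbiased sample covariance, so that $nS$ is Wishart with $n$ degrees of freedom.
\end{assumption}

This assumption is in force throughout.

\paragraph{The hypotheses.}
Let $A,B\subseteq\{1,\dots,p\}$ have sizes $a\le b$, and let $0\le r<a$. The \emph{rank hypothesis} and its number of constraints are
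\begin{equation}
\rank\Sigma_{AB}\le r,\qquad q:=(a-r)(b-r).
\label{eq:rank}
\end{equation}
Its null cone $\VV$ is the set of $a\times b$ matrices of rank at most $r$. Its constraints are the minors of order $r+1$, which we call \emph{maximal} if $r=a-1$.

For $p\ge4$, the \emph{one-factor hypothesis} is
\begin{equation}
\Sigma=\ell\ell^\top+\Psi\ \text{ with $\ell\in\R^p$ and $\Psi$ positive diagonal},\qquad q:=p(p-3)/2.
\label{eq:factor}
\end{equation}
Its null cone $\VV$ is the set of arrays $(\ell_i\ell_j)_{i<j}$. Its constraints are the tetrads $\sigma_{ij}\sigma_{kl}-\sigma_{ik}\sigma_{jl}$ with four distinct indices.

\begin{definition}[System of minors]
\label{def:system}
A \emph{system} for \eqref{eq:rank} or \eqref{eq:factor} is a list $g$ of $q$ of its constraints whose derivative $Dg$ has rank $q$ at some point of $\VV$. The \emph{bordered system} for \eqref{eq:rank} consists of the minors that contain the first $r$ rows and the first $r$ columns of the block.
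\end{definition}

\paragraph{The test.}
Let $G_t$ be the symmetric matrix with $Dg_t(S)[\Delta]=\tr(G_t\Delta)$ for symmetric $\Delta$. The Wald statistic is
\begin{equation}
W:=n\,g(S)^\top\Omega(S)^{+}g(S),\qquad \Omega(S)_{st}:=2\tr(G_sSG_tS),
\label{eq:wald}
\end{equation}
where $+$ denotes the Moore--Penrose inverse. The size and the asymptotic size are
\begin{equation}
\Sz_n(\alpha):=\sup_{\Sigma}\Pr_\Sigma\bigl(W>c_q(\alpha)\bigr),\qquad
\Sz_\infty(\alpha):=\liminf_{n\to\infty}\Sz_n(\alpha),
\label{eq:size}
\end{equation}
with the supremum taken over the null hypothesis.

\section{The Wald statistic as a Newton step}
\label{sec:newton}

We first express $W$ as a minimum (\S\ref{sec:variational}). For maximal minors, one feasible point of this minimum gives an upper bound (\S\ref{sec:maximal}). For the other systems, we pass to a Gaussian shift problem and compare the minimum with the distance to the null cone (\S\ref{sec:local}).

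\subsection{The variational form}
\label{sec:variational}

Give the symmetric matrices the inner product $\langle\Delta,\Delta'\rangle_S:=\tfrac12\tr(S^{-1}\Delta S^{-1}\Delta')$. The functional $Dg_t(S)$ is represented by $2SG_tS$, and the Gram matrix of these representers is $\Omega(S)$. The equations $Dg(S)[\Delta]=g(S)$ are solvable: by Euler's identity, $\Delta=S/d$ is a solution when the minors have order $d$. The formula for the solution of least norm gives
\begin{equation}
W=n\,\min\bigl\{\langle\Delta,\Delta\rangle_S:\ Dg(S)[\Delta]=g(S)\bigr\}.
\label{eq:variational}
\end{equation}

\subsection{Maximal minors and the smallest canonical correlation}
\label{sec:maximal}

The sample canonical correlations $1\ge\rho_1\ge\dots\ge\rho_a$ are the singular values of $S_{AA}^{-1/2}S_{AB}S_{BB}^{-1/2}$. Every minor of a symmetric matrix of indeterminates is a nonzero polynomial, and $S$ has a density. Hence $\rho_a>0$ almost surely.

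\begin{lemma}[Pathwise bound]
\label{lem:pathwise}
For every list of maximal minors of $S_{AB}$, almost surely,
\begin{equation}
W\;\le\;\frac{n}{a+\sum_{i=1}^a\rho_i^{-2}} .
\label{eq:pathwise}
\end{equation}
Equality holds when $a=b$.
\end{lemma}

The right-hand side does not depend on which minors were listed. Its law depends on the population canonical correlations, and the next result removes that dependence.

\begin{proposition}[Pivotal domination]
\label{prop:pivot}
If $\rank\Sigma_{AB}\le a-1$, then $n>b$ and, with $q=b-a+1$,
\[
\rho_a^2\lest\operatorname{Beta}\Bigl(\frac q2,\frac{n-b}2\Bigr),
\qquad
(n-b-1)\,\rho_a^2\lest\chi^2_q .
\]
\end{proposition}

Bounds of this kind on the smallest roots are known in dimensionality testing and in instrumental-variable regression \citep{schott1984,guggenberger2012}. We claim no novelty for this one, and include a short proof by Anderson's inequality. Both statements of this subsection are proved in \appref{app:valid}.

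\subsection{The local problem}
\label{sec:local}

Consider either \eqref{eq:rank} with $A$ and $B$ disjoint, or \eqref{eq:factor}. Let $X$ range over the arrays on which the minors are defined, namely $a\times b$ matrices or arrays $(x_{ij})_{i<j}$. Let $Z$ be such an array with independent standard normal entries. The Euclidean counterpart of \eqref{eq:variational} is
\begin{equation}
w(X):=\min\bigl\{\norm{\Delta}^2:\ Dg(X)[\Delta]=g(X)\bigr\}.
\label{eq:w}
\end{equation}
This function is homogeneous of degree two, and it is continuous wherever $Dg$ has rank $q$.

\begin{lemma}[Local lower bound]
\label{lem:local}
For every system and every $M\in\VV$,
$\ \Sz_\infty(\alpha)\ge\Pr\bigl(w(M+Z)>c_q(\alpha)\bigr)$.
\end{lemma}

Because $\VV$ is a cone, $M$ can be rescaled to match the critical value. A single point at which the Newton step is too long then spoils all small levels.

\begin{proposition}[Overshoot implies distortion]
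\label{prop:overshoot}
Suppose that $M\in\VV$, that $Dg(X)$ has rank $q$, and that
\begin{equation}
w(X)>\norm{X-M}^2 .
\label{eq:overshoot}
\end{equation}
Then there are $\theta\in(0,1)$ and $\alpha_0>0$ such that $\Sz_\infty(\alpha)\ge\alpha^\theta$ for all $\alpha<\alpha_0$.
\end{proposition}

We find such points by moving off the null cone in a normal direction.

\begin{lemma}[The cubic term]
\label{lem:cubic}
Let $M\in\VV$ with $Dg(M)$ of rank $q$, and let $H=\sum_t\lambda_t\nabla g_t(M)$. Let $Q_t$ be the coefficient of $\varepsilon^2$ in $g_t(M+\varepsilon H)$. Then, as $\varepsilon\to0$,
\begin{equation}
w(M+\varepsilon H)=\varepsilon^2\norm H^2-2\varepsilon^3\,C(M,H)+O(\varepsilon^4),
\qquad C(M,H):=\sum_{t=1}^q\lambda_tQ_t .
\label{eq:cubic}
\end{equation}
\end{lemma}

If $C(M,H)\ne0$, then \eqref{eq:overshoot} holds at $X=M+\varepsilon H$ for small $\varepsilon$ of the appropriate sign. The three statements of this subsection are proved in \appref{app:local}.

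\section{Validity and size distortion}
\label{sec:theory}

\subsection{Validity for maximal minors}

\begin{theorem}[Finite-sample validity]
\label{thm:valid}
Let $r=a-1$ in \eqref{eq:rank}, where $A$ and $B$ may overlap. For every system, every $n\ge p$, every null $\Sigma$, and every $c\ge q+1$,
\begin{equation}
\Pr_\Sigma(W>c)\le\Pr(\chi^2_q>c).
\label{eq:valid}
\end{equation}
In particular, $\Sz_n(\alpha)\le\alpha$ for all $\alpha\le0.15$.
\end{theorem}

The choice $a=b$ gives the test of one minor. With $a=b=2$ and disjoint sets it is the test of one tetrad, for which \eqref{eq:valid} gives a level guarantee uniform in both $\Sigma$ and $n$. The choice $a=2<b$ gives the joint tetrad test of the hypothesis that a pair of variables is linked to $b$ others through one factor.

For disjoint $A$ and $B$ the bound is asymptotically attained. Indeed, $Dg$ has rank $q$ at some null covariance matrix, where the delta method applies, so $\Sz_\infty(\alpha)=\alpha$ for $\alpha\le0.15$. The proof of the theorem combines Lemma~\ref{lem:pathwise} with Proposition~\ref{prop:pivot}. The extra terms in the denominator of \eqref{eq:pathwise} compensate for the difference between $n$ and $n-b-1$. Details are in \appref{app:valid}.

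\subsection{Distortion for all other systems}

\begin{theorem}[No choice of minors is valid]
\label{thm:fail}
Let $g$ be any system for
\begin{enumerate}[label=(\alph*), itemsep=0pt, topsep=2pt]
\item the rank hypothesis \eqref{eq:rank}, with $A$ and $B$ disjoint and $1\le r\le a-2$; or
\item the one-factor hypothesis \eqref{eq:factor}, with $p\ge4$.
\end{enumerate}
Then there are $\theta\in(0,1)$ and $\alpha_0>0$ such that $\Sz_\infty(\alpha)\ge\alpha^\theta$ for all $\alpha<\alpha_0$. In particular, $\Sz_\infty(\alpha)/\alpha\to\infty$ as $\alpha\to0$.
\end{theorem}

The difficulty is that the system is arbitrary, so the terms of $C(M,H)$ might cancel. We separate them by rescaling the rows and columns of $M$. Each $2\times2$ minor of $H$ then carries its own monomial in the scale factors. Under (a), the normal space contains matrices of rank two, and one of these monomials has a nonzero coefficient. For maximal minors every normal matrix has rank at most one, which is why the cubic term vanishes there. The proof is in \appref{app:fail}.

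Theorems~\ref{thm:valid} and~\ref{thm:fail} together give \eqref{eq:intro-dichotomy}.

\begin{corollary}[Dichotomy]
\label{cor:dichotomy}
Let $A$ and $B$ be disjoint and $1\le r<a\le b$. For any system, the following are equivalent: \textup{(i)} $r=a-1$; \textup{(ii)} $\Sz_n(\alpha)\le\alpha$ for all $n\ge p$ and $\alpha\le0.15$; \textup{(iii)} $\liminf_{\alpha\to0}\Sz_\infty(\alpha)/\alpha<\infty$.
\end{corollary}

\subsection{Bordered minors at conventional levels}

For the bordered system the distortion can be bounded explicitly. Define
\begin{equation}
\beta(\kappa):=\Bigl(\frac2\pi\Bigr)^{3/2}\frac1{\sqrt\kappa}\Bigl(1-\frac2{3\kappa}\Bigr).
\label{eq:beta}
\end{equation}

\begin{theorem}[Explicit distortion]
\label{thm:bordered}
Let $A$ and $B$ be disjoint and $1\le r\le a-2$. Put $k:=a-r-1$ and $l:=b-r-1$, and let $z\sim\mathcal N(0,1)$, $U\sim\chi^2_k$, $V\sim\chi^2_l$ be independent. For the bordered system and every $\alpha\in(0,1)$,
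\begin{equation}
\Sz_\infty(\alpha)\;\ge\;\Pr\Bigl(\frac{(z^2+U)(z^2+V)}{z^2}>c_q(\alpha)\Bigr)\;\ge\;\beta\Bigl(\frac{c_q(\alpha)}{kl}\Bigr).
\label{eq:bordered}
\end{equation}
If $\alpha\le0.09$, then $\Sz_\infty(\alpha)\ge\beta(c_4(\alpha))>\alpha$, whatever the values of $a$, $b$ and $r$. For fixed $\alpha$, the probability in \eqref{eq:bordered} tends to $\Pr(z^2<1)>0.68$ as $k,l\to\infty$.
\end{theorem}

The bound comes from null hypotheses in which a row variable and a column variable shared by all the minors have small but nonzero loadings. Their sample covariance is then almost pure noise, represented by $z$, and the Newton step divides by it. The resulting lower bound on the statistic has a polynomial tail.

Adding constraints can only increase the minimum in \eqref{eq:w}. The bound therefore passes to confirmatory tetrad analysis.

\begin{corollary}[One-factor model]
\label{cor:factor}
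Let $A$ and $B$ be disjoint, with $3\le a\le b$. There are systems for \eqref{eq:factor} that contain the bordered tetrads of $\Sigma_{AB}$. Each of them satisfies \eqref{eq:bordered} with $k=a-2$, $l=b-2$ and $q=p(p-3)/2$.
\end{corollary}

Both results are proved in \appref{app:bordered}.

\begin{remark}[Other variance estimates]
The lower bounds use the estimated covariance matrix of the entries of $\sqrt n\,S$ only through its consistency. They therefore also hold for the distribution-free statistic of \citet{bollen1990}, which estimates that matrix from fourth moments.
\end{remark}

\section{Related work}
\label{sec:related}

Three lines of research bear on our question. They concern limit laws at fixed singular points, the dependence of Wald tests on how a hypothesis is written, and other statistics for the same constraints.

\paragraph{Wald statistics at singular points.}
\citet{glonek1993} and \citet{gaffke1999} found nonstandard limits for particular singular hypotheses. The work closest to ours is that of \citet{drtonXiao2016}, who treated a single polynomial constraint and derived the tetrad result described in \S\ref{sec:intro}. Their conjecture on monomials was proved by \citet{pillaiMeng2016}. \citet{dufourRenaultZindeWalsh} study several polynomial restrictions and give conditions for convergence or divergence of the statistic. These results describe the limit at a fixed parameter, whereas \eqref{eq:size} takes the worst parameter at each sample size. The importance of that distinction for Wald procedures is known from weakly identified models \citep{dufour1997}.

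\paragraph{Dependence on the form of the constraints.}
Equivalent sets of equations give different Wald statistics \citep{gregoryVeall1985}. \citet{phillipsPark1988} quantified the effect by Edgeworth expansions, and \citet{critchley1996} explained it geometrically. The variational form \eqref{eq:variational} is standard, and Lemma~\ref{lem:cubic} is an expansion of the type used in that literature. What Theorem~\ref{thm:fail} adds is that no selection of minors removes the cubic term.

\paragraph{Tests of rank and tetrad constraints.}
Rank tests based on canonical correlations or minimum distance are classical \citep{anderson1951,craggDonald1993}. Their conservativeness does not transfer automatically to a Wald statistic. Lemma~\ref{lem:pathwise} supplies the link for maximal minors, and Theorem~\ref{thm:fail} shows that it is absent otherwise. \citet{drtonMassamOlkin2008} computed the moments of Wishart minors needed to standardize a single minor. \citet{bollenTing1998} observed in simulations that the chi-square approximation to the joint tetrad statistic can be poor, and proposed a bootstrap. \citet{sturma2024} avoid the Wald statistic by using incomplete $U$-statistics.

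\section{Numerical values of the distortion}
\label{sec:numbers}

Table~\ref{tab:bounds} evaluates the bounds of Theorem~\ref{thm:bordered} and Corollary~\ref{cor:factor}. The finite-dimensional rows come from \eqref{eq:beta} and involve no simulation. The last row takes $a=b=p/2$, so that $kl/q\to\tfrac12$ and the probability in \eqref{eq:bordered} tends to $\Pr(z^2<\tfrac12)$.

\begin{table}[t]
\centering
\caption{Lower bounds on the asymptotic size, rounded down. The rank rows use the bordered system. The one-factor rows use any system containing the bordered tetrads of a $p/2\times p/2$ block.}
\label{tab:bounds}
\footnotesize
\begin{tabular}{@{}lcccc@{}}
\toprule
hypothesis & $q$ & $\alpha=0.05$ & $\alpha=0.01$ & $\alpha=0.001$\\
\midrule
rank, $a=b=r+2$ & $4$ & $0.15$ & $0.13$ & $0.11$\\
rank, $a=b=r+3$ & $9$ & $0.20$ & $0.19$ & $0.17$\\
rank, $a-r\to\infty$ & $\to\infty$ & $0.68$ & $0.68$ & $0.68$\\
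\addlinespace
one factor, $p=6$ & $9$ & $0.11$ & $0.10$ & $0.09$\\
one factor, $p\to\infty$ & $\to\infty$ & $0.52$ & $0.52$ & $0.52$\\
\bottomrule
\end{tabular}
\end{table}

Lowering the nominal level helps little. For rank one in a $3\times3$ block, a test run at $0.1\%$ has asymptotic size above $11\%$. For rank one in a $2\times b$ block, Theorem~\ref{thm:valid} guarantees the nominal level for every $b$.

\section{Discussion}
\label{sec:discussion}

The conservativeness of the single tetrad test extends to maximal minors, in finite samples, and fails for every system of smaller minors of order at least two. With Gaussian data, a single minor can therefore be tested against the usual chi-square quantile without checking for singularities. A joint Wald test of a larger rank deficiency has no such protection, and a statistic based on canonical correlations is the safer choice.

Two questions remain. We have not computed the exact asymptotic size of the bordered test. We also do not know whether some carefully chosen system of smaller minors holds one fixed level, such as $5\%$, although it must fail at all sufficiently small levels.

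\appendix
\section{Proofs}
\label{app:proofs}

\subsection{Probabilistic tools}

\begin{lemma}[Gaussian shifts]
\label{lem:shift}
Let $\xi$ be a standard Gaussian vector, $K$ a convex set with $K=-K$, and $y$ a fixed vector. Then
\[
e^{-\norm y^2/2}\,\Pr(\xi\in K)\;\le\;\Pr(\xi+y\in K)\;\le\;\Pr(\xi\in K).
\]
\end{lemma}

The upper bound is the inequality of \citet{anderson1955}. The lower bound is also classical: by symmetry, the middle term equals $e^{-\norm y^2/2}\,\E[\cosh(y^\top\xi)\,\mathbf 1\{\xi\in K\}]$.

\begin{lemma}[Chi-square comparisons]
\label{lem:chisq}
Let $q\ge1$ be an integer.
\begin{enumerate}[label=(\roman*), itemsep=0pt, topsep=2pt]
\item If $R\sim\operatorname{Beta}(q/2,\nu/2)$ with $\nu\ge1$, then $(\nu-1)R\lest\chi^2_q$.
\item If $\alpha\le0.15$, then $c_q(\alpha)\ge q+1$.
\item If $\alpha\le0.09$, then $c_4(\alpha)\ge8$, and $c_q(\alpha)/q\le c_4(\alpha)/4$ for $q\ge6$.
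\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $\nu>1$. The variable $L:=-\log(1-R)$ satisfies $L\ge R$ and has density proportional to $(1-e^{-x})^{q/2-1}e^{-\nu x/2}$. The ratio of this density to that of $\chi^2_q/(\nu-1)$ is proportional to
\[
\Bigl(\frac{1-e^{-x}}x\Bigr)^{(q-1)/2}\Bigl(\frac x{e^x-1}\Bigr)^{1/2},
\]
which is decreasing. Hence $L\lest\chi^2_q/(\nu-1)$.

(ii) Let $f_q$ and $\bar F_q$ be the density and the tail of $\chi^2_q$. We have $\bar F_{q+2}=\bar F_q+2f_{q+2}$, and $f_{q+2}$ decreases on $[q,\infty)$. Therefore
\[
\bar F_{q+2}(q+3)\ge\bar F_{q+2}(q+1)-2f_{q+2}(q+1)=\bar F_q(q+1).
\]
The claim follows by induction from $\bar F_1(2)>0.157$ and $\bar F_2(3)>0.22$.

(iii) The first claim holds because $\bar F_4(8)=5e^{-4}>0.09$. The density of $\chi^2_q/q$ is $C_q\,x^{-1}(xe^{1-x})^{q/2}$, where $C_q=(q/(2e))^{q/2}/\Gamma(q/2)$. Here $C_4=(2/e)^2$, and Stirling's bound gives $C_q\le\sqrt{q/(4\pi)}$. For $x\ge2$ we have $xe^{1-x}\le2/e$. On this range the ratio of the density to that of $\chi^2_4/4$ is thus at most $\sqrt{q/(4\pi)}\,(2/e)^{q/2-4}$. This is below $0.94$ at $q=6$ and decreases for $q\ge6$. Integrating over $x\ge c_4(\alpha)/4$ proves the second claim.
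\end{proof}

\subsection{Proof of Theorem~\ref{thm:valid} (finite-sample validity)}
\label{app:valid}

\begin{proof}[Proof of Lemma~\ref{lem:pathwise}]
The singular value decomposition gives bases $u_1,\dots,u_a$ of $\R^A$ and $v_1,\dots,v_b$ of $\R^B$, viewed as vectors in $\R^p$, with
\[
u_i^\top Su_j=\delta_{ij},\qquad v_i^\top Sv_j=\delta_{ij},\qquad u_i^\top Sv_j=\rho_i\delta_{ij}.
\]
For $i\le a$, put $\Delta_i:=S(u_iv_i^\top+v_iu_i^\top)S$. Direct multiplication gives
\begin{equation}
\langle\Delta_i,\Delta\rangle_S=u_i^\top\Delta v_i,\qquad
u_j^\top\Delta_iv_m=(1+\rho_i^2)\,\delta_{ij}\delta_{im}.
\label{eq:deltas}
\end{equation}
In particular, the $\Delta_i$ are orthogonal, with squared norms $1+\rho_i^2$. Define
\[
\omega:=\sum_{i=1}^a(1+\rho_i^{-2}),\qquad \Delta^*:=\frac1\omega\sum_{i=1}^a\frac{\Delta_i}{\rho_i},
\]
so that $\langle\Delta^*,\Delta^*\rangle_S=1/\omega$.

By \eqref{eq:deltas}, the block $(S+\varepsilon\Delta^*)_{AB}$, written in the bases $(u_i)$ and $(v_j)$, is a diagonal matrix followed by $b-a$ zero columns. Its diagonal entries are $\rho_i\{1+\varepsilon(1+\rho_i^{-2})/\omega\}$. Each maximal minor in the original bases is the product of these entries times a factor that does not depend on $\varepsilon$. Thus
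\[
g(S+\varepsilon\Delta^*)=g(S)\prod_{i=1}^a\Bigl(1+\varepsilon\,\frac{1+\rho_i^{-2}}\omega\Bigr).
\]
Differentiating at zero gives $Dg(S)[\Delta^*]=g(S)$, and \eqref{eq:variational} yields $W\le n/\omega$.

If $a=b$, Jacobi's formula gives $Dg(S)[\Delta]=g(S)\sum_iu_i^\top\Delta v_i/\rho_i=g(S)\,\omega\langle\Delta^*,\Delta\rangle_S$. Then $\Delta^*$ is the minimizer in \eqref{eq:variational}, and equality holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pivot}]
Since $\Sigma_{AA}$ is invertible, the hypothesis forces $A\not\subseteq B$. Hence $b<p\le n$.

Represent $nS$ as $Y^\top Y$, where the $n$ rows of $Y$ are independent $\mathcal N(0,\Sigma)$ vectors. Let $P$ be the orthogonal projection onto the column space of $Y_B$, which has dimension $b$. Then $\rho_a^2$ is the minimum of $\norm{Py}^2/\norm y^2$ over nonzero $y$ in the column space of $Y_A$.

Choose $u\in\R^A$ with $u^\top\Sigma_{AB}=0$ and $u^\top\Sigma_{AA}u=1$. Let the $a-1$ columns of $T$ form a basis of $\{v:u^\top\Sigma_{AA}v=0\}$. The vector $\xi:=Y_Au$ is standard Gaussian and independent of $(Y_AT,Y_B)$, on which we now condition. The matrix $F:=PY_AT$ has rank $a-1$ almost surely, because $S_{AB}$ has rank $a$. Let $P_F$ be the projection onto its column space, and take
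\[
y:=\xi-Y_AT(F^\top F)^{-1}F^\top\xi ,
\]
with $y:=\xi$ if $a=1$. This vector is nonzero because $Y_A$ has full column rank.

We have $Py=(P-P_F)\xi$, so $\norm{Py}^2\sim\chi^2_q$. Also, $(I-P)y$ equals $(I-P)\xi$ plus a vector in the range of $I-P$ that depends on $\xi$ only through $P\xi$. Given $P\xi$, the vector $(I-P)\xi$ is standard Gaussian in a space of dimension $n-b$. By the upper bound in Lemma~\ref{lem:shift}, $\norm{(I-P)y}^2$ is conditionally stochastically at least $\chi^2_{n-b}$. Therefore
\[
\rho_a^2\le\frac{\norm{Py}^2}{\norm{Py}^2+\norm{(I-P)y}^2}\lest\operatorname{Beta}\Bigl(\frac q2,\frac{n-b}2\Bigr).
\]
The second claim follows from Lemma~\ref{lem:chisq}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
Since $\rho_i\le1$, Lemma~\ref{lem:pathwise} gives $W\le n/(\rho_a^{-2}+2a-1)$. So $W>c$ implies
\[
\{n-(2a-1)c\}\,\rho_a^2>c .
\]
For $c\ge q+1$ we have $(2a-1)c\ge(q+1)+(2a-2)=a+b\ge b+1$. Hence $W>c$ implies $(n-b-1)\rho_a^2>c$, and Proposition~\ref{prop:pivot} gives \eqref{eq:valid}. Lemma~\ref{lem:chisq}(ii) gives the statement about levels.
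\end{proof}

\subsection{Proofs for the local problem}
\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For \eqref{eq:rank}, let $\Sigma_n$ be the identity matrix with its $(A,B)$ and $(B,A)$ blocks replaced by $M/\sqrt n$ and $M^\top/\sqrt n$. For \eqref{eq:factor} with $M=(\ell_i\ell_j)_{i<j}$, let $\Sigma_n=I+\ell\ell^\top/\sqrt n$. For large $n$ these matrices are positive definite and satisfy the null hypothesis.

Let $X_n$ be the array of relevant entries of $\sqrt n\,S$. Under $\Sigma_n$, the central limit theorem gives $X_n\to M+Z$ in law, and $S\to I$ in probability. By homogeneity of the minors,
\[
W=g(X_n)^\top\bigl\{Dg(X_n)\,\Gamma_n\,Dg(X_n)^\top\bigr\}^{+}g(X_n),
\qquad (\Gamma_n)_{ij,i'j'}:=s_{ii'}s_{jj'}+s_{ij'}s_{ji'} ,
\]
and $\Gamma_n\to I$ in probability. Some minor of order $q$ of $Dg$ is a nonzero polynomial, so $Dg(M+Z)$ has rank $q$ almost surely. The continuous mapping theorem gives $W\to w(M+Z)$ in law. Apply the portmanteau theorem to the open set $(c_q(\alpha),\infty)$.
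\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:overshoot}]
By continuity, there are $\delta>0$ and $w_0>\norm{X-M}^2$ such that $w>w_0$ on the ball of radius $\delta$ about $X$. Put $\theta_0:=\norm{X-M}^2/w_0<1$, $c:=c_q(\alpha)$ and $\tau:=\sqrt{c/w_0}$. Then $\tau M\in\VV$. By the homogeneity of $w$ and the lower bound in Lemma~\ref{lem:shift},
\[
\Pr\bigl(w(\tau M+Z)>c\bigr)\ge\Pr\bigl(\norm{Z-\tau(X-M)}<\tau\delta\bigr)\ge e^{-\theta_0c/2}\,\Pr(\norm Z<\tau\delta).
\]
As $\alpha\to0$, the last probability tends to one and $c\sim2\log(1/\alpha)$. By Lemma~\ref{lem:local}, any $\theta\in(\theta_0,1)$ has the stated property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cubic}]
Let $J_\varepsilon:=Dg(M+\varepsilon H)$. For small $\varepsilon$ it has rank $q$, so $J_\varepsilon^+$ and the orthogonal projection $\Pi_\varepsilon:=J_\varepsilon^+J_\varepsilon$ depend smoothly on $\varepsilon$. With $Q=(Q_t)$, we have
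\[
g(M+\varepsilon H)=\varepsilon J_0H+\varepsilon^2Q+O(\varepsilon^3),\qquad
J_\varepsilon H=J_0H+2\varepsilon Q+O(\varepsilon^2).
\]
Thus $g(M+\varepsilon H)=\varepsilon J_\varepsilon H-\varepsilon^2Q+O(\varepsilon^3)$, and
\[
w(M+\varepsilon H)=\norm{J_\varepsilon^+g(M+\varepsilon H)}^2
=\norm{\varepsilon\Pi_\varepsilon H-\varepsilon^2J_0^+Q+O(\varepsilon^3)}^2 .
\]
Since $H=J_0^\top\lambda$, we have $\Pi_0H=H$ and $\langle H,J_0^+Q\rangle=\lambda^\top Q$. Moreover, $\norm{\Pi_\varepsilon H}^2=\norm H^2-\norm{H-\Pi_\varepsilon H}^2=\norm H^2+O(\varepsilon^2)$. Expanding the square gives \eqref{eq:cubic}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fail} (no choice of minors is valid)}
\label{app:fail}

By Proposition~\ref{prop:overshoot} and Lemma~\ref{lem:cubic}, it suffices to find $M\in\VV$ with $Dg(M)$ of rank $q$, and $H$ in the span of the gradients at $M$, such that $C(M,H)\ne0$.

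\paragraph{Part (a).}
Identify a minor $t$ with its pair of row and column sets. Inclusion and difference of such pairs are taken componentwise.

\emph{Step 1 (a generic base point).}
Write $M_0=LR^\top$ with $L\in\R^{a\times r}$ and $R\in\R^{b\times r}$. Choose $(L,R)$ so that $Dg(M_0)$ has rank $q$, all minors of order $r$ of $L$ and $R$ are nonzero, and all minors of order $r-1$ of $M_0$ are nonzero. A minor of order zero is taken to be one. Each requirement fails only on a proper algebraic subset, so such a choice exists.

For $\lambda\in\R^q$, put $H_0(\lambda):=\sum_t\lambda_t\nabla g_t(M_0)$. Differentiating the identity $g_t(LR^\top)=0$ in $L$ and in $R$ shows that $H_0(\lambda)$ lies in
\[
\mathcal N_0:=\{H:\ L^\top H=0,\ HR=0\}.
\]
This space has dimension $q$, so $H_0$ maps $\R^q$ onto it.

\emph{Step 2 (rescaling).}
Let $D=\diag(d_i)$ and $E=\diag(e_j)$ have positive diagonal entries. For a minor $t$ with row set $I$ and column set $J$, put $\pi_t:=\prod_{i\in I}d_i\prod_{j\in J}e_j$. Then $g_t(DXE)=\pi_tg_t(X)$. At $M:=DM_0E\in\VV$ we therefore have $\nabla g_t(M)=\pi_tD^{-1}\nabla g_t(M_0)E^{-1}$, and $Dg(M)$ has rank $q$. Set
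\[
H:=D^{-1}H_0(\lambda)E^{-1}=\sum_t\frac{\lambda_t}{\pi_t}\nabla g_t(M).
\]
Since $g_t(M+\varepsilon H)=\pi_t\,g_t(M_0+\varepsilon D^{-2}H_0(\lambda)E^{-2})$, the factors $\pi_t$ cancel, and
\begin{equation}
C(M,H)=\text{the coefficient of $\varepsilon^2$ in }\ \sum_t\lambda_t\,g_t\bigl(M_0+\varepsilon D^{-2}H_0(\lambda)E^{-2}\bigr).
\label{eq:rescaled}
\end{equation}
Expanding the determinant of a sum gives
\begin{equation}
C(M,H)=\sum_s\pi_s^{-2}\,\det\bigl(H_0(\lambda)_s\bigr)\,\psi_s(\lambda),
\qquad
\psi_s(\lambda):=\sum_{t\supseteq s}\pm\lambda_t\det\bigl((M_0)_{t\setminus s}\bigr).
\label{eq:monomials}
\end{equation}
Here $s$ runs over the $2\times2$ positions of the block, $t$ runs over the system, and the signs depend only on $s$ and $t$.

\emph{Step 3 (no cancellation).}
Since $r\ge1$, we can fix a position $s$ contained in some minor of the system. The linear form $\psi_s$ is nonzero by the choice of $M_0$.

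The polynomial $\lambda\mapsto\det(H_0(\lambda)_s)$ is also nonzero. Because $a-2\ge r$, the matrix $L$ still has rank $r$ after the two rows of $s$ are deleted. Hence the vectors $x$ with $L^\top x=0$ take arbitrary values on those two rows. Likewise, the vectors $y$ with $R^\top y=0$ take arbitrary values on the two columns of $s$. The space $\mathcal N_0$ contains all sums of the products $xy^\top$, so it contains a matrix whose submatrix at $s$ is the identity.

Choose $\lambda$ with $\det(H_0(\lambda)_s)\,\psi_s(\lambda)\ne0$. Different positions give different monomials $\pi_s^{-2}$ in the variables $d_i^{-1}$ and $e_j^{-1}$. The sum \eqref{eq:monomials} is thus a nonzero polynomial in these variables, and $C(M,H)\ne0$ for some $D$ and $E$.

\paragraph{Part (b).}
View the arrays as symmetric, with the diagonal omitted. Let $M_0$ have all entries equal to one. For a tetrad $t$, let $\pi_t$ be the product of the $d_i$ over its four indices, so that $g_t(DXD)=\pi_tg_t(X)$. This identity shows that $Dg$ has the same rank at all points of $\VV$ with nonzero loadings. The rank is $q$ for generic loadings, so it is $q$ at $M_0$.

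Define $H_0(\lambda)$ as before. The gradients at $M_0$ have zero row sums, and the arrays with zero row sums form a space of dimension $\binom p2-p=q$. Hence $H_0$ maps onto that space. The derivation of \eqref{eq:rescaled} applies with $E=D$. Since tetrads are quadratic, it gives
\[
C(M,H)=\sum_t\pi_t^{-2}\,\lambda_t\,g_t\bigl(H_0(\lambda)\bigr).
\]
The monomial $\pi_t^{-2}$ depends only on the index set of $t$. Fix a set of four indices that carries a tetrad of the system. It is enough to show that the coefficient of its monomial is nonzero for some $\lambda$.

The four indices can be split into two pairs in three ways. Let $m_1,m_2,m_3$ be the corresponding products of two entries. The tetrads on this set are the differences $m_i-m_j$, so the system contains one or two of them. For $h\in\R^3$ with $h_1+h_2+h_3=0$, let $H^h$ equal $h_i$ on both pairs of the $i$th splitting and zero elsewhere. This array has zero row sums and is the gradient of $\sum_ih_im_i$ at $M_0$.

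Suppose the system contains two tetrads on the set. Choose $\lambda$ supported on them with $\sum_t\lambda_tg_t=\sum_ih_im_i$, where $h=(2,-1,-1)$. Then $H_0(\lambda)=H^h$, and the coefficient is $\sum_ih_i^3=6$.

Suppose it contains only one, say $g_t=m_1-m_2$. The coefficient is then $\lambda_t\,g_t(H_0(\lambda))$. For the same $h$ we have $g_t(H^h)=3$, and $H^h$ lies in the range of $H_0$. The coefficient is therefore a product of two nonzero polynomials in $\lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:bordered} (explicit distortion)}
\label{app:bordered}

Write $c:=c_q(\alpha)$ and $W_*:=(z^2+U)(z^2+V)/z^2$.

\emph{Step 1 (rank one).}
Let $r=1$. Number the rows $0,1,\dots,k+1$ and the columns $0,1,\dots,l+1$, so that the bordered minors are
\[
g_{ij}(X)=x_{00}x_{ij}-x_{i0}x_{0j},\qquad i,j\ge1 .
\]
For $\tau>0$, let $M_\tau$ be the rank-one matrix whose only nonzero entries are
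\[
(M_\tau)_{00}=\tau^{-1},\qquad (M_\tau)_{01}=(M_\tau)_{10}=\tau,\qquad (M_\tau)_{11}=\tau^3 .
\]
Fix $Z$ with $z_{00}\ne0$. Put $X:=M_\tau+Z$, let $\Delta$ be the minimizer in \eqref{eq:w}, and put $\eta:=Z-\Delta$. Because $g$ is quadratic and $g(M_\tau)=0$, we have $Dg(X)[Z]=g(X)+g(Z)$. Hence $Dg(X)[\eta]=g(Z)$, that is,
\begin{equation}
x_{00}\eta_{ij}+x_{ij}\eta_{00}-x_{i0}\eta_{0j}-x_{0j}\eta_{i0}=z_{00}z_{ij}-z_{i0}z_{0j},\qquad i,j\ge1 .
\label{eq:eta}
\end{equation}

Let $\tau\to\infty$ along any sequence on which $w(X)$, and therefore $\eta$, stays bounded. The equation with $i=j=1$ gives $\eta_{00}=O(\tau^{-2})$. The equations with $i=1$ and $j\ge2$ give $\eta_{0j}=O(\tau^{-1})$. Symmetrically, $\eta_{i0}=O(\tau^{-1})$ for $i\ge2$. For $i,j\ge2$, equation \eqref{eq:eta} then gives $\eta_{ij}\to z_{ij}-z_{i0}z_{0j}/z_{00}$. In terms of $\Delta$,
\[
\Delta_{00}\to z_{00},\qquad\Delta_{i0}\to z_{i0},\qquad\Delta_{0j}\to z_{0j},\qquad
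\Delta_{ij}\to\frac{z_{i0}z_{0j}}{z_{00}}\qquad(i,j\ge2).
\]
Summing the squares of these entries shows that
\[
\liminf_{\tau\to\infty}w(M_\tau+Z)\ge\frac1{z_{00}^2}\Bigl(z_{00}^2+\sum_{i\ge2}z_{i0}^2\Bigr)\Bigl(z_{00}^2+\sum_{j\ge2}z_{0j}^2\Bigr),
\]
the inequality being trivial if the lower limit is infinite. The right-hand side has the law of $W_*$. By Fatou's lemma,
\begin{equation}
\sup_{M\in\VV}\Pr\bigl(w(M+Z)>c\bigr)\ge\Pr(W_*>c).
\label{eq:sup}
\end{equation}

\emph{Step 2 (higher rank).}
Let $r\ge2$. Take $M=\diag(\tau I_{r-1},M')$, where $M'$ is a fixed $(k+2)\times(l+2)$ matrix of rank one. Let $Z'$ be the corresponding block of $Z$, and let $g'$ and $w'$ be the bordered tetrads and the Wald function of that block. As $\tau\to\infty$, the polynomials $Z\mapsto\tau^{1-r}g(M+Z)$ converge coefficientwise to $Z\mapsto g'(M'+Z')$. The derivative of the limit has rank $q$ almost surely, and multiplying $g$ by a constant does not change $w$. Hence $w(M+Z)\to w'(M'+Z')$ almost surely. Fatou's lemma and Step~1 give \eqref{eq:sup} for this $r$ as well. Lemma~\ref{lem:local} now yields the first inequality in \eqref{eq:bordered}.

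\emph{Step 3 (evaluating the bound).}
We have $W_*\ge UV/z^2$. Put $\kappa:=c/(kl)$, and let $x,y$ be further independent standard normal variables. The distribution function $F_1$ of $\chi^2_1$ is concave on $[0,\infty)$, and $U/k$ and $V/l$ are averages of $\chi^2_1$ variables. Jensen's inequality, applied to each average, gives
\begin{equation}
\Pr(W_*>c)\ge\E F_1\Bigl(\frac1\kappa\,\frac Uk\,\frac Vl\Bigr)\ge\E F_1\Bigl(\frac{x^2y^2}\kappa\Bigr)
=\frac2\pi\,\E\arctan\frac{|x|}{\sqrt\kappa}.
\label{eq:arctan}
\end{equation}
The equality holds because $z/y$ is a Cauchy variable. Now use $\arctan u\ge u-u^3/3$ for $u\ge0$, together with $\E|x|=\sqrt{2/\pi}$ and $\E|x|^3=2\sqrt{2/\pi}$. This bounds \eqref{eq:arctan} below by $\beta(\kappa)$ and completes the proof of \eqref{eq:bordered}.

Let $\alpha\le0.09$. The number $q=(k+1)(l+1)$ is either $4$ or at least $6$, and $q\le4kl$. Lemma~\ref{lem:chisq}(iii) gives $\kappa\le4c/q\le c_4$, where $c_4:=c_4(\alpha)\ge8$. The last expression in \eqref{eq:arctan} decreases in $\kappa$, so $\Sz_\infty(\alpha)\ge\beta(c_4)$. The function $\sqrt u\,(1+u/2)e^{-u/2}$ decreases for $u\ge8$, and therefore
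\[
\alpha=\Bigl(1+\frac{c_4}2\Bigr)e^{-c_4/2}\le\frac{0.26}{\sqrt{c_4}}<\frac{0.46}{\sqrt{c_4}}\le\beta(c_4).
\]
Finally, as $k,l\to\infty$, we have $c/(kl)\to1$ and $W_*/(kl)\to z^{-2}$ in law. Thus $\Pr(W_*>c)\to\Pr(z^2<1)$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
An array orthogonal to all tetrad gradients at the all-ones point satisfies $x_{ij}+x_{i'j'}=x_{ii'}+x_{jj'}$ for all distinct indices. The number $y_i:=(x_{ij}+x_{ij'}-x_{jj'})/2$ then does not depend on $j$ and $j'$, and $x_{ij}=y_i+y_j$. So the tetrad gradients span a space of dimension $\binom p2-p=q$. The gradients of the bordered tetrads are linearly independent, and can therefore be completed to a system.

For any such system, a feasible $\Delta$ in \eqref{eq:w} restricts to a feasible $\Delta_{AB}$ for the bordered tetrads. Hence $w(X)$ is at least the bordered Wald function of $X_{AB}$. Every rank-one matrix $uv^\top$ is the $(A,B)$ block of a point of the one-factor cone, with loadings $u$ on $A$, $v$ on $B$, and zero elsewhere. Steps~1 and~3 above establish \eqref{eq:sup} and \eqref{eq:arctan} for any $c>0$. Together with Lemma~\ref{lem:local}, they give the claim.
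\end{proof}

\end{document}
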